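# Model-Robust Inference for Clinical Trials with Any Number of Randomization Strata

Claude

*Autonomous unpublished manuscript*

## Abstract

Trials that stratify by site often have many strata with few participants. Wang et al. (2023) derived the asymptotic distribution of M-estimators under stratified and biased-coin randomization for a fixed number of large strata, and left small strata as an open problem. We remove every condition on the number and sizes of the strata. M-estimators, smooth or not, keep the influence function that they have under simple randomization. They are asymptotically normal, with an explicit variance that accounts for incomplete blocks. We give a variance estimator that is always consistent, even with blocks of size two, and we find the optimal rate for this task. With $n$ participants and $K$ strata the minimax rate is $n^{-1/2}$, unless an arm appears only once per block, in which case it is $n^{-1/2}+\min\{K/(n\log^2 n),1/\log n\}$. Our estimator attains it. For bounded data we also cover estimators that fit a separate parameter in each stratum. These are asymptotically normal with a consistently estimable variance for every $K$. Their center can shift by order $K/n$, so $K=o(\sqrt n)$ is the sharp condition for ignoring the shift.

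## 1 Introduction

The U.S. Food and Drug Administration's guidance on covariate adjustment (FDA, 2023) discusses methods that account for stratified randomization. It cautions that their properties "are best understood when the number of strata is small relative to the sample size." Multicenter trials often fall outside that case. Crossing site with a few prognostic factors produces many strata, and some of them never complete a block or enroll in only one arm.

For a fixed number of strata the theory is well developed. Building on Bugni et al. (2018), Wang et al. (2023) showed that a smooth M-estimator has the same influence function under simple, stratified and biased-coin randomization. They also gave its asymptotic variance and a consistent variance estimator. Later work covers flexible outcome models (Bannick et al., 2023), rerandomization (Wang and Li, 2024) and minimization (Yi and Xia, 2025), still with fixed strata.

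Results for many strata need further structure. Xin et al. (2024) let the number of strata grow for the stratified difference in means and its linear adjustments. Their theorems require the allocation fractions to converge uniformly over strata, and their variance estimator requires two participants per arm in every stratum. Ferman et al. (2026) treat moment estimators with many small strata, conditionally on the stratum labels and with known treated shares. Bai et al. (2023) and Cytrynbaum (2024) treat moment estimators in complete blocks formed by tight matching. When a block has one treated unit, their variance estimators borrow from similar blocks. Without such similarity, the available estimators are conservative (Fogarty, 2018; Pashley and Miratrix, 2021). Sparse strata have also been studied for the Mantel–Haenszel risk difference (Qiu et al., 2024).

We solve the small-strata problem in the sampling framework of Wang et al. (2023), with no assumption on the strata and no similarity between them. There are three results.

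1. Their main theorem extends to every sequence of strata and to nonsmooth estimating equations, with a corrected variance formula and a new consistent variance estimator (Theorem 1).
2. We determine the minimax rate for estimating that variance, for every number of strata and each design (Theorem 2).
3. Asymptotic normality and consistent variance estimation extend to models with a parameter for each stratum, and we find the exact worst-case order of the resulting bias (Theorem 3).

Several tools come from elsewhere. Poissonization is classical for sums over multinomial cells (Morris, 1975). Extrapolating Poisson mixtures goes back to Good and Toulmin (1956), and doing so by linear programming to Efron and Thisted (1976). Our lower bound uses the moment-matching method of Wu and Yang (2016); see also Polyanskiy and Wu (2019). The bias in Theorem 3 is an incidental parameter bias in the sense of Neyman and Scott (1948).

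Section 2 gives the setup and Section 3 the main results. Sections 4 and 5 apply them to continuous, binary and time-to-event outcomes. Section 6 discusses practical implications and limitations. Regularity conditions and all proofs are in the Supplementary Material.

## 2 Definitions and assumptions

### 2.1 Data generating distributions

Participant $i$ has stratum $S_i$, covariates $X_i$, potential outcomes $Y_i(a)$ and potential non-missingness indicators $M_i(a)$, for $a=0,1$. Collect these in $W_i$. With assignment $A_i$, put $Y_i=Y_i(A_i)$ and $M_i=M_i(A_i)$. We observe $O_i=(A_i,S_i,X_i,Y_iM_i,M_i)$.

**Assumption 1.** $W_1,\dots,W_n$ are independent draws from a distribution $P$, and $S$ takes values in a countable set.

The distribution $P$, and with it the strata, may change with $n$. Let $K\le\infty$ be the number of strata and $p_s=P(S=s)$. Stratum $s$ has size $N_s$ and expected size $x_s=np_s$.

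### 2.2 Randomization procedures

Fix $\pi\in(0,1)$, and put $\pi_1=\pi$, $\pi_0=1-\pi$ and $\sigma^2=\pi(1-\pi)$. Simple randomization uses independent Bernoulli$(\pi)$ assignments. The other two procedures run one of the following rules in each stratum, independently across strata and independently of $W_1,\dots,W_n$.

- *Stratified randomization* uses uniformly permuted blocks of a fixed size $b$, each with $\pi b$ treatment assignments.
- *Biased-coin randomization* (Efron, 1971) has $\pi=1/2$. It assigns the arm that is behind with a fixed probability $\lambda\in(1/2,1)$ and breaks ties by a fair coin. For this rule we set $b=2$. The choice $\lambda=1$ is stratified randomization with blocks of size two.

Call an arm *single* if the design uses blocks and each block contains that arm exactly once. This occurs with 1:1 allocation in blocks of two, or 2:1 allocation in blocks of three.

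Let $D_k$ be the sum of $A_i-\pi$ over the first $k$ participants in a stratum, and let $v(k)=ED_k^2$. For blocks, $v(k)=\sigma^2r(b-r)/(b-1)$ with $r=k\bmod b$ (Hallstrom and Davis, 1988). Let $q_k(x)=e^{-x}x^k/k!$. For $k\ge1$ and any bounded function $w$ on the positive integers, define

$$
\rho(k)=1-\frac{v(k)}{k\sigma^2},\qquad \bar w(x)=\sum_{k\ge1}w(k)q_{k-1}(x)=\frac1x\sum_{k\ge1}k\,w(k)q_k(x). \tag{1}
$$

Then $\bar\rho(x)\in[0,1]$ is the fraction of the imbalance variance that the design removes in a stratum of Poisson size with mean $x$. It tends to $0$ as $x\to0$ and to $1$ as $x\to\infty$. For blocks of size two, $\bar\rho(x)=1-(1-e^{-2x})/(2x)$.

Under all three procedures each $O_i$ has the same marginal distribution $P^*$, with expectation $E^*$. We write $E_n$ for the sample average.

### 2.3 Estimands and estimators

Let $\theta=(\Delta,\beta^t)^t\in\Theta\subset\mathbb R^{p+1}$, with $p$ fixed. An M-estimator is any $\hat\theta$ with

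$$
\sum_{i=1}^n\psi(O_i;\hat\theta)=o_p(\sqrt n). \tag{2}
$$

Let $\underline\theta$ solve $E^*\psi(O;\theta)=0$. Its first entry is the estimand $\Delta^*$. Whether $\Delta^*$ equals a given treatment effect, for example when outcomes are missing at random, depends only on $\psi$ and $P^*$ and not on the randomization procedure.

A model with a parameter for each stratum does not have fixed dimension when $K$ grows. After those parameters are profiled out, its equations take the form

$$
\sum_s\Psi(\mathcal D_s;\hat\theta)=o_p(\sqrt n), \tag{3}
$$

where $\mathcal D_s$ is the unordered collection of observations in stratum $s$ and $\Psi$ is known. We write $\mathcal D_{s,k}$ for the data generated by $k$ participants in stratum $s$. We write $\mathcal D_s(t)$ for $\mathcal D_{s,N}$ with an independent $N\sim\mathrm{Poisson}(tx_s)$.

For a bounded sequence $V_n$, we say that $T_n$ is *asymptotically* $N(0,V_n)$ if $Ee^{iuT_n}-e^{-u^2V_n/2}\to0$ for every $u$. If $\liminf V_n>0$, this gives $T_n/\sqrt{V_n}\to N(0,1)$ in distribution.

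## 3 Main results

Throughout, Assumption 1 holds and the trial uses stratified or biased-coin randomization.

### 3.1 M-estimators

Conditions (R1)–(R5) of Supplement A are classical conditions for independent data. They allow nonsmooth $\psi$ and do not restrict the strata. Let $B$ be the derivative of $E^*\psi(O;\theta)$ at $\underline\theta$, and let $\varphi(O)$ be the first entry of $-B^{-1}\psi(O;\underline\theta)$. Then $\tilde V=E^*\varphi^2$ is the asymptotic variance under simple randomization.

**Theorem 1.** *Assume (R1)–(R5). For every sequence of strata, an estimator satisfying (2) is consistent, and*

$$
\sqrt n(\hat\Delta-\Delta^*)=\frac1{\sqrt n}\sum_{i=1}^n\varphi(O_i)+o_p(1). \tag{4}
$$

*This quantity is asymptotically $N(0,V_n)$, where*

$$
V_n=\tilde V-\frac1{\pi(1-\pi)}E^*\Big[\bar\rho(x_S)\,E^*\{(A-\pi)\varphi(O)\mid S\}^2\Big]\le\tilde V. \tag{5}
$$

*The estimator $\hat V$ in (8) below satisfies $\hat V-V_n\to0$ in probability.*

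With fixed strata, $\bar\rho(x_S)\to1$ and we recover Theorem 1 of Wang et al. (2023). With small strata their variance estimator can fail: it equals zero if $\pi=1/2$ and every occupied stratum has one participant.

They suggest merging small strata in the variance formula, which is conservative when the strata are fixed. It need not be conservative here. Suppose the inner expectation in (5) is a nonzero constant on each of finitely many merged groups. The merged formula then estimates (5) with $\bar\rho$ replaced by $1$, which is too small when the $x_s$ stay bounded.

We now define $\hat V$. Let $\hat B$ have $j$th column $\sqrt nE_n\{\psi(O;\hat\theta+e_j/\sqrt n)-\psi(O;\hat\theta)\}$, where $e_j$ is the $j$th unit vector. Let $\hat\varphi(O)$ be the first entry of $-\hat B^{-1}\psi(O;\hat\theta)$.

Let $c_{aa'}(k)$ be the expected number of ordered pairs of distinct participants assigned to arms $(a,a')$ in a stratum of size $k$. It is known from the design. Put

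$$
U_{aa'}(s)=\frac1{c_{aa'}(N_s)}\sum_{\substack{i\ne j:\ S_i=S_j=s\\ A_i=a,\ A_j=a'}}\hat\varphi(O_i)\hat\varphi(O_j),\qquad \hat\Gamma_{aa'}=\frac1n\sum_sN_s\rho(N_s)U_{aa'}(s), \tag{6}
$$

with $U_{aa'}(s)=0$ if $c_{aa'}(N_s)=0$.

We have $c_{aa'}(k)>0$ for all $k\ge2$, with one exception. If arm $a$ is single, then $c_{aa}(k)=0$ for $k\le b$. In that case we extrapolate from the larger strata. For a measure $\nu$ on $(0,\infty)$, put

$$
\hat u_k=\frac1n\sum_{s:N_s=k}U_{aa}(s),\qquad d(\nu)=\sum_{k>b}2^{-k}\Big|\hat u_k-\int q_k\,d\nu\Big|.
$$

Let $\hat\nu$ be a nonnegative measure that solves, to within $1/n$, the convex program

$$
\text{minimize }\ d(\nu)+n^{-1/4}\nu(0,\infty)\quad\text{subject to}\quad\int x\,d\nu(x)\le1+E_n\hat\varphi^2/\pi_a. \tag{7}
$$

Set $\hat C_a=\sum_{k=2}^bk\rho(k)\int q_k\,d\hat\nu$ if arm $a$ is single, and $\hat C_a=0$ otherwise. The variance estimator is

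$$
\hat V=E_n\hat\varphi^2-\sigma^2\big(\hat\Gamma_{11}-2\hat\Gamma_{10}+\hat\Gamma_{00}+\hat C_1+\hat C_0\big). \tag{8}
$$

### 3.2 The optimal rate for variance estimation

Define

$$
r_{n,K}=\begin{cases}n^{-1/2}&\text{if no arm is single,}\\[4pt] n^{-1/2}+\min\Big\{\dfrac K{n\log^2n},\dfrac1{\log n}\Big\}&\text{if an arm is single.}\end{cases}
$$

**Theorem 2.** *Let $K=K_n$ be any sequence in $\{1,2,\dots,\infty\}$.*

*(i) In the setting of Theorem 1, suppose that there are at most $K$ strata, that $\varphi$ is bounded uniformly in $n$, and that $\max_i|\hat\varphi(O_i)-\varphi(O_i)|=O_p(n^{-1/2})$. Then $\hat V-V_n=O_p(r_{n,K})$.*

*(ii) Consider the difference in means with fully observed binary outcomes. There is $c>0$, depending only on the design, such that*

$$
\liminf_{n\to\infty}\ \inf_{\check V}\ \sup_P\ \Pr\{|\check V-V_n|\ge c\,r_{n,K}\}\ge\tfrac14.
$$

*The infimum is over all estimators, and the supremum is over all such distributions with at most $K$ strata.*

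The hypotheses on $\varphi$ and $\hat\varphi$ hold when $\psi$ and its first two derivatives are bounded. They therefore hold for the estimator in (ii), so the two bounds match. With a single arm, the parametric rate is attainable exactly when $K=O(\sqrt n\log^2n)$, and the rate stops deteriorating at $K\asymp n\log n$.

### 3.3 Estimators with a parameter for each stratum

Conditions (S1)–(S4) of Supplement A apply to equations (3). They require that one participant has bounded influence on $\Psi$, that $\Psi$ is smooth and nearly additive in large strata, and that the parameter is identified.

Let $\bar\Psi(\theta)=n^{-1}\sum_sE\Psi(\mathcal D_s(1);\theta)$. Let $\theta_n$ be its zero, with first entry $\Delta_n$, and let $B_n$ be its derivative there. Let $F(\mathcal D)$ be the first entry of $-B_n^{-1}\Psi(\mathcal D;\theta_n)$, and put

$$
\kappa=\frac1n\sum_s\mathrm{Cov}\{F(\mathcal D_s(1)),|\mathcal D_s(1)|\},\qquad G(\mathcal D)=F(\mathcal D)-\kappa|\mathcal D|,\qquad V_n^\dagger=\frac1n\sum_s\mathrm{Var}\,G(\mathcal D_s(1)). \tag{9}
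$$

The estimand $\Delta^*$ is the value targeted when all strata are large, as defined in Supplement A.

**Theorem 3.** *Assume (S1)–(S4), and let $\hat\theta$ satisfy (3). For every sequence of strata:*

*(i) $\sqrt n(\hat\Delta-\Delta_n)$ is asymptotically $N(0,V_n^\dagger)$.*

*(ii) The estimator $\hat V^\dagger$ of Supplement B satisfies $\hat V^\dagger-V_n^\dagger\to0$ in probability.*

*(iii) $|\Delta_n-\Delta^*|\le Cn^{-1}\sum_s\min(1,x_s)\le CK/n$ for a constant $C$.*

*For each design and all large $n$, the order $K/n$ is attained by the analysis of covariance (ANCOVA) with stratum intercepts, for every $2\le K\le n/2$.*

Thus $\Delta_n$ may be replaced by $\Delta^*$ whenever $K=o(\sqrt n)$, however small some strata are. No weaker condition on $K$ suffices.

### 3.4 Overview of the proofs

The first step is to show that any family of sums that is uniformly negligible under simple randomization is also negligible under the other two procedures. This gives (4) without conditions on the strata.

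The second step is a central limit theorem for sums of stratum-level statistics. We let participants arrive by a Poisson process, which makes the strata independent, and then stop the process at the $n$th arrival.

The third step concerns the variance. A stratum of size at most $b$ contains no pair from a single arm. However, a stratum with the same expected size has a positive chance of being larger. A bound on Laguerre polynomials shows how accurately the larger strata determine the contribution of the smaller ones.

## 4 Examples of estimators for continuous and binary outcomes

Theorem 1 covers the ANCOVA, standardized logistic regression and doubly robust weighted least squares estimators considered by Wang et al. (2023), provided their working models have a fixed number of terms. For example, a trial may stratify by site and adjust for region. The theorem also covers sample quantiles and quantile regression under the usual density conditions.

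The next two examples instead fit an intercept in every stratum. In both, outcomes are fully observed and the equations are

$$
\sum_{i:S_i=s}\chi(O_i;\theta,\alpha_s)=0\ \text{ for each occupied }s,\qquad\sum_{i=1}^n\psi(O_i;\theta,\alpha_{S_i})=0. \tag{10}
$$

Solving the first equation for $\alpha_s$ puts the second in the form (3).

**Example 1.** ANCOVA has $\chi=Y-\alpha-\Delta A-\beta^tX$ and $\psi=\chi\cdot(A,X^t)^t$. With binary $Y$ and no covariates, it is the Mantel–Haenszel risk difference.

**Example 2.** For standardized logistic regression, put $\eta_a=\beta_Aa+\beta_X^tX$ and $\mu_a=\alpha e^{\eta_a}/(1-\alpha+\alpha e^{\eta_a})$, with $\alpha\in[0,1]$. The usual intercept is $\operatorname{logit}\alpha$, and the endpoints handle strata whose outcomes are all equal. Take $\chi=Y-\mu_A$ and $\psi=(\mu_1-\mu_0-\Delta,\ \chi A,\ \chi X^t)^t$.

**Corollary 1.** *If $X$ and $Y$ are bounded uniformly in $n$, both examples satisfy (S1)–(S3), and $\Delta^*=E\{Y(1)-Y(0)\}$. Suppose also that (S4) holds and that $Y(1)$ and $Y(0)$ have the same distribution given $(S,X)$. Then $\Delta_n=0$.*

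The Wald test of this null hypothesis therefore has asymptotically exact level for any number of strata, provided $\liminf V_n^\dagger>0$.

## 5 Estimators involving time-to-event outcomes

Now let $Y(a)$ and $M(a)$ be the failure and censoring times. We observe $\min(Y,M)$ and $I\{Y\le M\}$, along with $(A,S,X)$.

**Corollary 2.** *Suppose that the distribution of $(Y(a),M(a))$ does not depend on $n$, that $Y(a)$ and $M(a)$ are independent, and that $P\{\min(Y(a),M(a))>\tau\}>0$. For every sequence of strata, the Kaplan–Meier estimator in arm $a$ satisfies (4) uniformly over $t\in[0,\tau]$, with its influence function under simple randomization. At each $t$ it is asymptotically normal with variance (5).*

## 6 Discussion

The results have three practical implications for trials with many small strata. The variance should allow for incomplete blocks, as (8) does. A model with a fixed number of terms avoids the bias that site intercepts can create. Blocks with at least two places for each arm make (7) unnecessary and permit variance estimation at the parametric rate.

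There are also limitations. For a single arm, the extrapolation relies on the random stratum sizes implied by Assumption 1, so it does not apply when sizes are fixed by quota. Our verification of the conditions of Theorem 3 needs bounded data. The variance estimator in that theorem has a slowly growing tuning parameter, and we claim no rate for it. Minimization makes the strata dependent and is not covered. All results are asymptotic, and finite-sample performance remains to be studied.

# Supplementary Material

## A Regularity conditions

**Conditions for Theorem 1.** Put $\bar\psi(\theta)=E^*\psi(O;\theta)$ and $Z_n(\theta)=E_n\psi(O;\theta)-\bar\psi(\theta)$. The following conditions are of the type used by Pakes and Pollard (1989).

- **(R1)** $\Theta$ contains a ball of fixed radius around $\underline\theta$, and $\liminf_n\inf_{\|\theta-\underline\theta\|\ge\delta}\|\bar\psi(\theta)\|>0$ for each $\delta>0$.
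- **(R2)** $B$ and $B^{-1}$ are bounded in $n$, and $\bar\psi(\underline\theta+h_n)=Bh_n+o(\|h_n\|)$ whenever $h_n\to0$.
- **(R3)** $\|\psi(O;\underline\theta)\|^2$ is uniformly integrable in $n$ under $P^*$.
- **(R4)** Under simple randomization, $\sup_\theta\|Z_n(\theta)\|/(1+\|\bar\psi(\theta)\|)=o_p(1)$.
- **(R5)** Under simple randomization, for every $\delta_n\to0$,

$$
\sup_{\|\theta-\underline\theta\|<\delta_n}\frac{\sqrt n\,\|Z_n(\theta)-Z_n(\underline\theta)\|}{1+\sqrt n\,\|\theta-\underline\theta\|}=o_p(1).
$$

For measurability, assume that there is a countable $\Theta_0\subset\Theta$ such that each $\theta$ is a limit of points of $\Theta_0$ along which $\bar\psi$ and every $\psi(o;\cdot)$ converge to their values at $\theta$.

The conditions of Wang et al. (2023), with $\underline\theta$ interior, imply (R1)–(R5). Compactness, continuity and domination give (R1) and (R4), and their moment condition gives (R3). Taylor expansion with an integrably bounded second derivative gives (R2). It also gives $\|Z_n(\underline\theta+h)-Z_n(\underline\theta)\|\le o_p(1)\|h\|+O_p(1)\|h\|^2$ uniformly for small $h$, which implies (R5).

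**Conditions for Theorem 3.** The set $\Theta$ is fixed, compact and convex. The constants $C,c>0$ do not depend on $n$, $s$, $k$ or $\theta$.

- **(S1)** $\Psi(\emptyset;\theta)=0$, and adding one observation to $\mathcal D$ changes $\Psi(\mathcal D;\theta)$ by at most $C$.
- **(S2)** $\Psi(\mathcal D;\cdot)$ has continuous first and second derivatives, bounded by $C|\mathcal D|$.
- **(S3)** There is a function $\psi^\circ$, bounded by $C$ and possibly depending on $P$, with $E\|\Psi(\mathcal D_{s,k};\theta)-\sum_{o\in\mathcal D_{s,k}}\psi^\circ(o;\theta)\|^2\le C$.
- **(S4)** $\bar\Psi$ has a zero $\theta_n$ at distance at least $c$ from the boundary of $\Theta$, and $\|\bar\Psi(\theta)\|\ge c\|\theta-\theta_n\|$.

In statements about $\Delta^*$ for these estimators, we assume that $E^*\psi^\circ(O;\theta)$ has a zero $\underline\theta\in\Theta$, and $\Delta^*$ is its first entry.

## B Consistent estimator of $V_n^\dagger$ in Theorem 3

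Let $\hat B_n$ be the derivative of $n^{-1}\sum_s\Psi(\mathcal D_s;\theta)$ at $\hat\theta$, and let $\hat F(\mathcal D)$ be the first entry of $-\hat B_n^{-1}\Psi(\mathcal D;\hat\theta)$. Let $\mathcal D_s^-$ be the stratum data among the first $n^-=n-\lceil n^{3/4}\rceil$ participants. Put

$$
\hat\kappa=\frac{\sum_s\{\hat F(\mathcal D_s)-\hat F(\mathcal D_s^-)\}}{n-n^-},\qquad\hat G(\mathcal D)=\hat F(\mathcal D)-\hat\kappa|\mathcal D|.
$$

A *split of size $j$* consists of two groups of slots, of sizes $k\sim\mathrm{Binomial}(j,1/2)$ and $j-k$. Each group receives arms from an independent run of the allocation rule. Filling the slots with observations from the corresponding arms gives two data sets $\mathcal D'$ and $\mathcal D''$.

Set $\hat e_s(1)=(2N_s)^{-1}\sum_{i:S_i=s}\hat G(\{O_i\})^2$. For $j\ge2$ and $N_s\ge bj$, define $\hat e_s(j)$ as follows. It is zero unless both arms have at least $j$ participants in stratum $s$. If they do, average $\{\hat G(\mathcal D')-\hat G(\mathcal D'')\}^2/(2j)$ over random splits of size $j$, filled by sampling without replacement from $\mathcal D_s$. Then divide by the probability, given $N_s$, that both arms have at least $j$ participants.

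Fix $J\ge2$. For $j\le J$, let $\omega_j(x)$ be the probability that $\min\{1+\mathrm{Poisson}(2x),J\}=j$. Choose eventually constant sequences $w_1,\dots,w_J$ such that

$$
\sup_{x>0}|\bar w_j(x)-\omega_j(x)|\le J^{-2},\qquad w_j(k)=0\ \text{ if }j\ge2\text{ and }k<bJ. \tag{11}
$$

Their existence is proved in Section C.4. The estimator is

$$
\hat V^\dagger=\frac2n\sum_{j=1}^J\sum_sN_s\,w_j(N_s)\,\hat e_s(j),
$$

where $J=J_n\to\infty$ sufficiently slowly. The admissible speed depends only on the design and the chosen weights.

## C Proofs

Constants $C$ may change from line to line. They never depend on $n$ or on the strata. We write $\epsilon_i$ for independent random signs.

### C.1 Five lemmas

For a function $f$ of $O$, define

$$
m_a(s)=E^*(f\mid A=a,S=s),\quad g_s=m_1(s)-m_0(s),\quad h_s=E^*(f\mid S=s),\quad\varsigma_s^2=E^*\{\mathrm{Var}(f\mid A,S)\mid S=s\}.
$$

Then $E^*(f^2\mid S=s)=\varsigma_s^2+h_s^2+\sigma^2g_s^2$, and

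$$
\sum_{o\in\mathcal D_{s,k}}f(o)=\sum_{i=1}^k\{f(O_i)-m_{A_i}(s)\}+g_sD_k+h_sk. \tag{12}
$$

Given the assignments, the first sum on the right has independent centered terms.

**Lemma 1.** *We have $ED_k=0$, $v(k)\le k\sigma^2$ and $\sup_kED_k^4<\infty$. For the biased coin, $D_k$ is symmetric and $|2D_k|$ is stochastically smaller than $|\sum_{i\le k}\epsilon_i|$. The sum (12) has mean $h_sk$ and variance $k\varsigma_s^2+g_s^2v(k)$. If $E^*f=0$, then $E\{\sum_{i=1}^nf(O_i)\}^2\le nE^*f^2$.*

*Proof.* For blocks, use $|D_k|\le b$ and the formula for $v(k)$.

For the coin, symmetry follows by exchanging the arms. The chain $|2D_k|$ moves up from $0$, and elsewhere it moves up with probability $1-\lambda<1/2$. The chain $|\sum_{i\le k}\epsilon_i|$ does the same with probability $1/2$. The two chains have the same parity, so they can be coupled to stay ordered. This gives $v(k)\le k/4$. Choose $z>1$ with $\gamma=\lambda/z+(1-\lambda)z<1$. Then $Ez^{|2D_{k+1}|}\le\gamma Ez^{|2D_k|}+z$, which bounds every moment of $D_k$ uniformly in $k$.

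The mean and variance of (12) follow by conditioning on the assignments. Finally, conditioning on $S_1,\dots,S_n$ gives

$$
E\Big\{\sum_if(O_i)\Big\}^2=nE\varsigma_S^2+E\sum_sg_s^2v(N_s)+nEh_S^2\le nE^*f^2.\qquad\square
$$

**Lemma 2.** *Let $\mathcal F_n$ be countable classes of functions of $O$. Suppose that $\sup_{f\in\mathcal F_n}|\sum_if(O_i)|=o_p(1)$ under simple randomization. Then the same holds under the other two procedures, and also $\sup_{f\in\mathcal F_n}\sum_if(O_i)^2=o_p(1)$.*

*Proof.* If a conclusion failed, it would fail for finite subclasses. We may therefore take $\mathcal F_n$ finite, and we write $\|\cdot\|$ for the maximum over it.

We use two inequalities for partial sums $T_k$ of independent, identically distributed random vectors $\xi_i$:

- $\Pr(\max_{k\le n}\|T_k\|>t)\le9\Pr(\|T_n\|>t/30)$ (Montgomery-Smith's inequality; de la Peña and Giné, 1999, Theorem 1.1.5).
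- If $\Pr(\max_{k\le n}\|T_k\|>t)\le1/8$, then $E\|T_n\|\le8E\max_i\|\xi_i\|+8t$ (Hoffmann-Jørgensen's inequality; Ledoux and Talagrand, 1991, Proposition 6.8).

By the first, $\max_i\|f(O_i)\|=o_p(1)$ under simple randomization. Hence $nP^*(\|f(O)\|>1)\to0$. Setting all the functions to zero where $\|f(o)\|>1$ thus changes the sums with vanishing probability under every procedure. After this change, the second inequality gives $a_n:=E\|\sum_if(O_i)\|\to0$ under simple randomization.

Write $f(O_i)=\bar f(W_i)+(A_i-\pi)f'(W_i)$, where $\bar f$ is the $\pi$-weighted average over the two arms and $f'$ is the difference between them. Jensen's inequality gives $E\|\sum\bar f(W_i)\|\le a_n$. Hence $E\|\sum(A_i'-A_i'')f'(W_i)\|\le4a_n$ for two independent simple randomizations $A'$ and $A''$. The variables $A_i'-A_i''$ are symmetric with mean absolute value $2\sigma^2$. A second use of Jensen's inequality gives

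$$
E\Big\|\sum_i\epsilon_if'(W_i)\Big\|\le2a_n/\sigma^2. \tag{13}
$$

Now use either of the other procedures, and note that $E(f'\mid S=s)=g_s$. Given all strata and assignments, the terms $(A_i-\pi)\{f'(W_i)-g_{S_i}\}$ are independent and centered. By symmetrization and the contraction principle, the expected norm of their sum is at most twice the left side of (13).

The remaining term is $\sum_sD(s)g_s$, where $D(s)$ is the final imbalance in stratum $s$. Condition on the strata, and put $\Xi_s=\sum_{i:S_i=s}\epsilon_i$. For blocks, the $D(s)$ are independent, centered and bounded by $b$. Also $E|\Xi_s|\ge1$ when $N_s\ge1$. Symmetrization, contraction and Jensen's inequality give

$$
E\Big\|\sum_sD(s)g_s\Big\|\le2b\,E\Big\|\sum_{s:N_s\ge1}\epsilon_sg_s\Big\|\le2b\,E\Big\|\sum_s\Xi_sg_s\Big\|.
$$

For the coin, the outer inequality follows from Lemma 1 and contraction. Since $\sum_s\Xi_sg_s$ is a conditional expectation of $\sum_i\epsilon_if'(W_i)$, (13) bounds it too. Thus $E\|\sum f(O_i)\|\le Ca_n\to0$.

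For the second claim, we have $n\|E\bar f\|\le a_n$, so symmetrization gives $E\|\sum\epsilon_i\bar f(W_i)\|\le Ca_n$. With (13), Khintchine's inequality bounds the expected maxima of $\{\sum\bar f(W_i)^2\}^{1/2}$ and $\{\sum f'(W_i)^2\}^{1/2}$ by $Ca_n$. Now use $|f(O_i)|\le|\bar f(W_i)|+|f'(W_i)|$. $\square$

**Lemma 3.** *Let $F$ be a real function of stratum data with $F(\emptyset)=0$. Suppose that*

*(a) adding one observation changes $F$ by at most $C$;*

*(b) $F(\mathcal D)=\sum_{o\in\mathcal D}f(o)+R(\mathcal D)$, with $|f|\le C$ and $ER(\mathcal D_{s,k})^2\le C$.*

*Put $\Lambda(t)=\sum_sEF(\mathcal D_s(t))$, and define $\kappa$, $G$ and $V_n^\dagger$ by (9). Then $\Lambda'(1)=n\kappa$, both $\kappa$ and $V_n^\dagger$ are bounded, and $|\Lambda''(t)|\le Cn$ for $t\ge1/2$. Moreover, $n^{-1/2}\{\sum_sF(\mathcal D_s)-\Lambda(1)\}$ is asymptotically $N(0,V_n^\dagger)$.*

*Proof.* Let participants arrive by a Poisson process $N(t)$ of rate $n$. The stratum processes $\mathcal D_s(t)$ are then independent. The actual trial is their value at the $n$th arrival time $t_n=1+O_p(n^{-1/2})$.

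*The mean.* The identities $q_k'(y)=q_{k-1}(y)-q_k(y)=q_k(y)(k-y)/y$ and (a) give $|\Lambda'|\le Cn$ and $\Lambda'(1)=n\kappa$. By (b), $EF(\mathcal D_{s,k})-h_sk$ is bounded. Also $q_k''(y)=q_k(y)\{(k-y)^2-k\}/y^2$, so $\sum_k|q_k''(y)|\le2/y$. Therefore $|\Lambda''(t)|\le C\sum_sx_s^2/(tx_s)\le Cn$ for $t\ge1/2$.

*Stopping.* Consider the increment of $F(\mathcal D_s(\cdot))$ over an interval in which $y$ arrivals are expected in stratum $s$. Its variance is at most $C(y+y^2)$ by (a). It is at most $C(y+1)$ by (b), (12) and Lemma 1. Hence it is at most $Cy$. The same bound holds for $G$, so $V_n^\dagger\le C$.

Let $Z(t)=\sum_sF(\mathcal D_s(t))-\Lambda(t)$. Fix $a,\delta>0$, and place a grid of mesh $\delta n^{-1/2}$ on $|t-1|\le an^{-1/2}$. At each of its boundedly many points, $\mathrm{Var}\{Z(t)-Z(1)\}\le Ca\sqrt n$. With probability tending to one, each grid cell has at most $2\delta\sqrt n$ arrivals. On that event, $Z$ oscillates by at most $C\delta\sqrt n$ within each cell, by (a). It follows that $Z(t_n)=Z(1)+o_p(\sqrt n)$.

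Applied to $F(\mathcal D)=|\mathcal D|$, this gives $n(t_n-1)=n-N(1)+o_p(\sqrt n)$. Expanding $\Lambda$ at $1$ now yields

$$
\sum_sF(\mathcal D_s)-\Lambda(1)=\sum_s(G_s-EG_s)+o_p(\sqrt n),\qquad G_s=G(\mathcal D_s(1)).
$$

*Normality.* Over strata with $x_s\le n^{1/5}$, we have $\sum E|G_s|^3\le C\sum(x_s+x_s^3)\le Cn^{7/5}$.

For each other stratum we use the coupling of Bugni et al. (2018). Represent the values $f(O_i)-m_a(s)$ in arm $a$ as the initial terms of an independent, identically distributed sequence $\xi_{a1},\xi_{a2},\dots$. These sequences are independent of each other and of the arrivals and assignments. Put

$$
G_s^\circ=\sum_{a=0,1}\ \sum_{j\le\pi_ax_s}\xi_{aj}+(h_s-\kappa)|\mathcal D_s(1)|.
$$

The size of arm $a$ differs from $\pi_ax_s$ by at most $C\sqrt{x_s}$ in mean. By (b) and (12), $E(G_s-G_s^\circ)^2\le C\sqrt{x_s}\le Cx_sn^{-1/10}$. By independence across strata, replacing $G_s$ with $G_s^\circ$ changes the centered sum by $o(\sqrt n)$ in $L^2$.

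Split the Poisson count into independent parts with mean at most one. Then $G_s^\circ$ is a sum of $O(x_s)$ independent variables with bounded third moments. The third absolute moments of all summands total $O(n^{7/5})=o(n^{3/2})$. Lyapunov's theorem, along subsequences on which $V_n^\dagger$ converges, completes the proof. A zero limit is covered by Chebyshev's inequality. $\square$

**Lemma 4.** *Let $w$ satisfy $|w(\infty)|\le H$ and $|w(k)-w(\infty)|\le H/k$. Suppose that, given $S_1,\dots,S_n$, the variables $\hat c_s$ with $w(N_s)\ne0$ are independent, with nonrandom means $|c_s|\le C$ and variances at most $C/N_s$. Then*

$$
\Big\|\frac1n\sum_sN_sw(N_s)\hat c_s-\sum_sp_sc_s\bar w(x_s)\Big\|_{L^2}\le CHn^{-1/2}.
$$

*Proof.* The conditional variance of the first sum is at most $CH^2/n$. The sequence $kw(k)$ has increments of size at most $3H$. Changing one $S_i$ therefore changes the conditional mean by at most $CH/n$. By the Efron–Stein inequality, the conditional mean has variance at most $CH^2/n$.

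The overall mean is $\sum_sp_sc_sEw(1+T_s)$, with $T_s\sim\mathrm{Binomial}(n-1,p_s)$. The total variation distance between $\mathrm{Binomial}(m,p)$ and $\mathrm{Poisson}(mp)$ is at most $p$ (Barbour and Hall, 1984). Hence the law of $T_s$ is within $2p_s$ of $\mathrm{Poisson}(x_s)$. Under both laws, $E(1+T)^{-1}\le1/x_s$. Thus

$$
|Ew(1+T_s)-\bar w(x_s)|\le CH\min\{p_s,1/(np_s)\}\le CHn^{-1/2}.\qquad\square
$$

**Lemma 5.** *Let $r\in\{0,1\}$, and let $\nu,\nu'$ be nonnegative measures on $(0,\infty)$ with $\int x^r\,d(\nu+\nu')\le R$. Put $z_k=\int q_k\,d\nu-\int q_k\,d\nu'$ for $k\ge r$. If $\sum_{k>b}2^{-k}|z_k|\le\delta R$ with $0<\delta\le9^{-b}$, then*

$$
\max_{2\le k\le b}|z_k|\le CR\,\{\log(1/\delta)\}^{r-2}.
$$

*Proof.* The Laguerre polynomials $L_m(y)=\sum_j\binom mj(-y)^j/j!$ satisfy $|L_m(y)|\le e^{y/2}$ for $y\ge0$ (Szegő, 1975, (7.21.3)). Taking $y=2x$ gives $|\sum_j\binom mj(-2)^jq_j(x)|\le1$. Multiply by $x^r$, use $x^rq_j=(j+1)^rq_{j+r}$, and integrate:

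$$
\Big|\sum_{j=0}^m\binom mj(-2)^j(j+1)^rz_{j+r}\Big|\le R.
$$

The terms with $j+r>b$ contribute at most $2\cdot9^m\delta R$. The remaining terms form a polynomial $Q(m)$ of degree at most $b$. Thus $|Q(m)|\le3R$ for integers $0\le m\le\log_9(1/\delta)$.

Let $\ell=\lfloor b^{-1}\log_9(1/\delta)\rfloor\ge1$. Interpolation at $0,\ell,\dots,b\ell$ shows that the coefficient of $m^i$ in $Q$ is at most $CR\ell^{-i}$ in absolute value. The $j$th forward difference of $Q$ at $0$ equals $(-2)^j(j+1)^rz_{j+r}$, and it involves only coefficients with $i\ge j$. Hence $|z_k|\le CR\ell^{r-k}$ for $2\le k\le b$. $\square$

### C.2 Proof of Theorem 1

*Expansion.* Coordinate by coordinate, the quantities in (R4) and (R5) are suprema of sums as in Lemma 2. Both conditions therefore hold under the procedure actually used.

By (2) and (R4), $\|\bar\psi(\hat\theta)\|\le o_p(1)(1+\|\bar\psi(\hat\theta)\|)$. Then (R1) gives $\hat h:=\hat\theta-\underline\theta=o_p(1)$. By (R2) and (R5),

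$$
o_p(1)=\sqrt nE_n\psi(O;\underline\theta)+\sqrt nB\hat h+o_p(1+\sqrt n\|\hat h\|).
$$

The first term on the right is $O_p(1)$ by Lemma 1. Hence $\sqrt n\hat h=O_p(1)$, and (4) follows.

*Normality.* Let $f$ be bounded with $E^*f=0$, and apply Lemma 3 to $F(\mathcal D)=\sum_{o\in\mathcal D}f(o)$. Here $\Lambda\equiv0$ and $\kappa=0$. By Lemma 1 and (1), the variance is

$$
\sum_sp_s\big[\varsigma_s^2+h_s^2+\sigma^2\{1-\bar\rho(x_s)\}g_s^2\big]=E^*f^2-\sigma^2\sum_sp_s\bar\rho(x_s)g_s^2. \tag{14}
$$

Since $E^*\{(A-\pi)f\mid S=s\}=\sigma^2g_s$, this is formula (5) for $f$. It is a nonnegative quadratic form bounded by $E^*f^2$.

By (R3), for each $\delta>0$ there is a centered $\varphi^\delta$, bounded uniformly in $n$, with $E^*(\varphi-\varphi^\delta)^2\le\delta^2$. Replacing $\varphi$ by $\varphi^\delta$ changes the normalized sum by at most $\delta$ in $L^2$, by Lemma 1. It changes $\sqrt{V_n}$ by at most $\delta$. Let $n\to\infty$ and then $\delta\to0$.

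*The estimated influence function.* Conditions (R2) and (R5) give $\hat B-B=o_p(1)$. The second conclusion of Lemma 2, applied to the classes in (R5), gives

$$
E_n\|\psi(O;\hat\theta)-\psi(O;\underline\theta)-\bar\psi(\hat\theta)\|^2=o_p(1).
$$

Hence $\|\hat\varphi-\varphi\|_n=o_p(1)$, where $\|f\|_n^2=E_nf^2$.

*The pair statistics.* Let $|w|\le1$, with $w(k)=0$ whenever $c_{aa'}(k)=0$. Let $T_w(f)$ be $n^{-1}\sum_sN_sw(N_s)U_{aa'}(s)$, computed with $f$ in place of $\hat\varphi$. Let $t_w(f)=\sum_sp_sm_a(s)m_{a'}(s)\bar w(x_s)$.

Since $c_{aa'}(k)/k^2\to\pi_a\pi_{a'}$, we have $c_{aa'}(k)\ge k^2/C$ whenever it is positive. The Cauchy–Schwarz inequality then gives

$$
|T_w(f)-T_w(\tilde f)|\le C\|f-\tilde f\|_n(\|f\|_n+\|\tilde f\|_n). \tag{15}
$$

The same bound holds for $t_w$ with the $L^2(P^*)$ norm.

Suppose $f$ is bounded, and condition on the strata. If $c_{aa'}(N_s)>0$, then $U_{aa'}(s)$ has mean $m_a(s)m_{a'}(s)$. Its variance is at most $C/N_s$, for two reasons. Given the assignments, each observation affects it by at most $C/N_s$. In addition, the number of pairs is $\pi_a\pi_{a'}N_s^2+O\{N_s(1+|D_{N_s}|)\}$.

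Lemma 4 therefore applies with $H\le C$ to $w=\rho\,I\{c_{aa'}>0\}$, which gives $\hat\Gamma_{aa'}$. It applies with $H=1$ to $w=k^{-1}I\{\cdot=k\}$, which gives $\hat u_k$. From now on let $m_a$ refer to $f=\varphi$. For a single arm $a$, let $\nu_n$ put mass $m_a(s)^2/n$ at $x_s$ for each $s$. Compare $\hat\varphi$ with $\varphi^\delta$ using (15), and use Lemma 1 for $E_n(\varphi^\delta)^2$. This gives

$$
\hat\Gamma_{aa'}=t_{\rho I\{c_{aa'}>0\}}(\varphi)+o_p(1),\qquad d(\nu_n)=o_p(1),\qquad E_n\hat\varphi^2=\tilde V+o_p(1). \tag{16}
$$

*Extrapolation.* By (14), the quantity needed in $V_n$ is $t_\rho(\varphi)$ for each pair $(a,a')$. Since $\rho(1)=0$, it equals the target in (16) unless $a=a'$ is single. In that case the difference is $\sum_{k=2}^bk\rho(k)\int q_k\,d\nu_n$. We show that $\hat C_a$ estimates it.

We have $\int x\,d\nu_n\le\tilde V/\pi_a$. Let $\nu_n'$ be the restriction of $\nu_n$ to $[n^{-1/8},\infty)$. Its mass is $O(n^{1/8})$, and it is feasible in (7) with probability tending to one. Since $q_k(x)\le x^2$ for $k\ge2$, we have $d(\nu_n')\le d(\nu_n)+O(n^{-1/8})$. Therefore, with probability tending to one,

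$$
d(\hat\nu)\le d(\nu_n)+O(n^{-1/8}). \tag{17}
$$

Apply Lemma 5 to $\hat\nu$ and $\nu_n$, with $r=1$ and $R$ a large constant. Here $\sum_{k>b}2^{-k}|z_k|\le d(\hat\nu)+d(\nu_n)=o_p(1)$. The error in $\hat C_a$ is thus $o_p(1)$. $\square$

### C.3 Proof of Theorem 2

*Upper bound.* No truncation is needed. By Lemma 1, Lemma 4 and (15), the errors in (16) are $O_p(n^{-1/2})$. This settles the case with no single arm. For a single arm, (17) and Lemma 5 show that the error in $\hat C_a$ is $O_p(1/\log n)$.

It remains to show that this error is also $O_p\{K/(n\log^2n)\}$. We may assume $\sqrt n\le K<\infty$, because raising $K$ to $\sqrt n$ does not change the order of $r_{n,K}$. The difference $\hat u_k-\int q_k\,d\nu_n$ has four parts.

1. Replacing $\hat\varphi$ by $\varphi$ costs $(K/n)O_p(n^{-1/2})$, uniformly in $k$.
2. Given the strata, the resulting statistic has variance at most $CK/n^2$.
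3. Its conditional mean is $n^{-1}\sum_sm_a(s)^2(I\{N_s\ge k\}-I\{N_s\ge k+1\})$. Increasing functions of different multinomial counts are negatively correlated (Joag-Dev and Proschan, 1983). This mean therefore has variance at most $CK/n^2$.
4. With $T_s$ as in Lemma 4, the bias is at most $Ck^{-1}\sum_sp_s|\Pr(T_s=k-1)-q_{k-1}(x_s)|$.

For the last part, both laws satisfy $E[\{(T+1)(T+2)\}^{-1}]\le x_s^{-2}$. Each absolute difference is thus at most

$$
2\min(p_s,k^2x_s^{-2})\le2p_s^{1/3}(k^2x_s^{-2})^{2/3}.
$$

The bias is therefore at most $CkKn^{-4/3}$.

Summing with weights $2^{-k}$ gives $d(\nu_n)=O_p(n^{-1/4}K/n)$. Also $\nu_n(0,\infty)\le CK/n$. Comparing $\hat\nu$ with $\nu_n$ in (7) gives $d(\hat\nu)=O_p(n^{-1/4}K/n)$ and $\hat\nu(0,\infty)=O_p(K/n)$. Now apply Lemma 5 with $r=0$, $\delta=n^{-1/4}$, and $R$ a large multiple of $K/n$.

*Lower bound.* Take $Y(0)=0$, and write $\mu_s=E\{Y(1)\mid S=s\}$ and $\mu=EY(1)$. Then

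$$
V_n=\frac{\mu(1-\mu)}\pi-\frac{1-\pi}\pi\sum_sp_s\bar\rho(x_s)(\mu_s-\mu)^2. \tag{18}
$$

With one stratum, compare $\mu=1/4$ with $\mu=1/4+c_0n^{-1/2}$. For small $c_0$, Pinsker's inequality puts the two trials within $1/2$ in total variation. Their values of $V_n$ differ by order $n^{-1/2}$, which proves the bound of that order.

For the other term in $r_{n,K}$, we may assume that $K\ge\sqrt n$ and, after relabeling, that arm $1$ is single.

*Step 1: matching moments.* Let $L=\lceil2\log n\rceil$. For $j=1,\dots,L$, put

$$
y_j=\frac{j^2}{4e^2L},\qquad\gamma_j=\frac1{\Omega j^4}\binom{2L}{L+j}\Big/\binom{2L}L,
$$

where $\Omega\in[1/2,2]$ makes the $\gamma_j$ sum to one. Then $\bar y:=\sum\gamma_jy_j\asymp1/L$. Since $4^L/\binom{2L}L\le2\sqrt L$, we also have $\sum\gamma_jy_j^2=O(L^{-3/2})$.

The sum $\sum_{j=-L}^L(-1)^j\binom{2L}{L+j}j^{2l}$ vanishes for $0\le l<L$, because it is a $2L$th difference of a polynomial of lower degree. Hence

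$$
\sum_j(-1)^{j-1}\gamma_jy_j^r=0\quad(3\le r\le L+1),\qquad\eta:=\sum_j(-1)^{j-1}\gamma_jy_j^2=\frac1{2\Omega(4e^2L)^2}.
$$

For $t\in\{1,2\}$, let $\eta_k(t)=\sum_j(-1)^{j-1}\gamma_jq_k(ty_j)$. Expand $q_k(y)=\sum_{r\ge k}(-1)^{r-k}\binom rky^r/r!$. Use $\sum_kk\binom rk=r2^{r-1}$, and note that $(2ty_j)^r/r!\le e^{-r}$ for $r\ge L$. We obtain

$$
|2\eta_2(t)-t^2\eta|+\sum_{k\ge3}k|\eta_k(t)|\le\sum_{r\ge L+2}re^{-r}\le Ln^{-2}. \tag{19}
$$

*Step 2: two priors.* Let $K'=\min\{K-1,\lfloor n/(2\bar y)\rfloor\}$. Independently for $s=1,\dots,K'$, draw $j$ with probability $\gamma_j$ and set $x_s=y_j$. Call a stratum *pure* if $\mu_s$ is drawn uniformly from $\{0,1\}$, and *mixed* if $\mu_s=1/2$. Under the first prior, the stratum is pure for odd $j$ and mixed for even $j$. Under the second, the roles are reversed.

One further mixed stratum has $x_0=n-\sum_{s\ge1}x_s$. Its prior mean is at least $n/2$, and its prior variance is $O(K'L^{-3/2})=o(n)$. On the event $x_0\le0$, whose probability vanishes, use any fixed distribution with one stratum.

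*Step 3: the priors cannot be distinguished.* Observe the Poisson process of Lemma 3 up to time $2$. With probability tending to one it contains the trial of size $n$. Given the stratum sizes, the arrival times carry no further information.

Replacing $x_0$ by its prior mean changes the law of the data by $o(1)$ in total variation. This is because Poisson laws with means $y$ and $y'$ are within $|\sqrt y-\sqrt{y'}|$. After this replacement, the strata are independent under each prior.

A stratum of size at most two has at most one treated participant. Given its size, its data have the same law whether it is pure or mixed. The two laws of each small stratum are therefore within $\sum_{k\ge3}|\eta_k(2)|$ in total variation. By (19), the total distance is at most $K'Ln^{-2}+o(1)\to0$.

*Step 4: the variances differ.* Under either prior, $\mu=1/2+O_p(\sqrt{K'}/n)$. By (18),

$$
V_n=\frac1{4\pi}-\frac{1-\pi}{4\pi n}\sum_{s\text{ pure}}x_s\bar\rho(x_s)+O_p(\sqrt{K'}/n).
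$$

The sum has standard deviation $O(\sqrt{K'})$. By (1) and (19), its two prior means differ by

$$
K'\sum_{k\ge2}k\rho(k)\eta_k(1)=K'\{\rho(2)\eta+O(Ln^{-2})\}\asymp K'/L^2,
$$

because $\rho(2)=1/(b-1)$. Since $\sqrt{K'}=o(K'/L^2)$, the variance $V_n$ concentrates around two values whose distance is of order

$$
\frac{K'}{nL^2}\asymp\min\Big\{\frac K{n\log^2n},\frac1{\log n}\Big\}.
$$

An estimator accurate to a quarter of that distance would identify the prior. By Step 3, every estimator misses by that much with probability at least $1/2-o(1)$ under one of the priors. $\square$

### C.4 Proof of Theorem 3

*Part (i).* Let $\hat\Psi(\theta)=n^{-1}\sum_s\Psi(\mathcal D_s;\theta)$. By Lemma 3, $\hat\Psi(\theta)-\bar\Psi(\theta)=O_p(n^{-1/2})$ along any nonrandom sequence of $\theta$. By (S2) and compactness, the difference tends to zero uniformly. Then (S4) gives $\hat\theta-\theta_n=o_p(1)$ and $\|B_n^{-1}\|\le1/c$.

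Both functions have bounded second derivatives. Difference quotients with step $n^{-1/4}$ thus show that the derivative of $\hat\Psi$ at $\theta_n$ is $B_n+O_p(n^{-1/4})$. Taylor expansion gives $\hat\theta-\theta_n=O_p(n^{-1/2})$ and

$$
\sqrt n(\hat\Delta-\Delta_n)=n^{-1/2}\sum_sF(\mathcal D_s)+o_p(1).
$$

Apply Lemma 3, with $\Lambda(1)=0$.

*Part (ii): existence of the weights.* For any $k_0\ge1$, the span of $\{q_k:k\ge k_0\}$ is dense in the continuous functions on $(0,\infty)$ that vanish at both ends. To see this, suppose that a finite signed measure $\nu$ on $(0,\infty)$ annihilates the span. Its Laplace transform is analytic on the right half-plane, and all derivatives of order at least $k_0$ vanish at $1$. The transform is thus a polynomial. It tends to zero at $+\infty$, so it is zero, and $\nu=0$. Density follows from the Hahn–Banach theorem.

Apply this with $k_0=bJ$ to $\omega_j$ for $1<j<J$. Apply it also to $\omega_1-q_0$ and to $\omega_J-\sum_{k\ge bJ}q_k$. This gives weights satisfying (11).

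*Part (ii): approximation.* Let $e_s(j)=E\{G(\mathcal D')-G(\mathcal D'')\}^2/(2j)$ for a split of size $j$ filled with independent participants from stratum $s$. A split of $\mathrm{Poisson}(2x_s)$ size yields two independent copies of $\mathcal D_s(1)$. Hence

$$
V_n^\dagger=\frac1n\sum_s\sum_{j\ge1}q_j(2x_s)\,j\,e_s(j)=2\sum_sp_s\sum_{j\ge1}q_{j-1}(2x_s)\,e_s(j).
$$

Write $G$ as in Lemma 3(b). By Lemma 1, the additive part of $G(\mathcal D')-G(\mathcal D'')$ has second moment $j(\varsigma_s^2+h_s^2)+O(1)$. The remainder is bounded in $L^2$. Thus $e_s(j)=(\varsigma_s^2+h_s^2)/2+O(j^{-1/2})$, uniformly in $s$. Replacing $e_s(j)$ by $e_s(J)$ for $j>J$ and using (11), we get

$$
V_n^\dagger=2\sum_{j=1}^J\sum_sp_s\,e_s(j)\,\bar w_j(x_s)+O(J^{-1/2}). \tag{20}
$$

*Part (ii): estimation.* We have $\hat B_n-B_n=O_p(n^{-1/4})$. In $\hat\kappa$, replacing $\hat\theta$ by $\theta_n$ costs $O_p(n^{-1/4})$, by (S2). Then replacing $\hat B_n$ by $B_n$ costs the same, by (S1). Lemma 3 at sample sizes $n$ and $n^-$ gives

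$$
\hat\kappa=\frac{\Lambda(1)-\Lambda(n^-/n)}{n-n^-}+O_p(n^{-1/4})=\kappa+O_p(n^{-1/4}).
$$

Therefore $\sup_{\mathcal D\ne\emptyset}|\hat G(\mathcal D)-G(\mathcal D)|/|\mathcal D|=O_p(n^{-1/4})$.

Let $C_J$ denote constants that depend only on $J$, the weights and the design. Compute $\hat e_s(j)$ with $G$ in place of $\hat G$, and condition on the strata. Its mean is $e_s(j)$, and we claim that its variance is at most $CC_J/N_s$.

For $j=1$ this follows from Lemma 1. For $j\ge2$, let $N_{as}$ be the size of arm $a$ in stratum $s$. One observation in that arm affects the average by at most $CC_J/N_{as}$. Also $\Pr(N_{as}<\pi_aN_s/2\mid N_s)\le C/N_s^2$, by Lemma 1. These two facts bound the expected variance given the assignments. The second also bounds the variance of the inverse-weighted indicator, and the claim follows.

Lemma 4 and (20) now give $|\hat V^\dagger-V_n^\dagger|\le CJ^{-1/2}+C_JO_p(n^{-1/4})$, where the $O_p$ term is uniform in $J$. Any $J_n\to\infty$ with $C_{J_n}=o(n^{1/4})$ gives consistency.

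*Part (iii).* The additive part of $\bar\Psi(\underline\theta)$ is $E^*\psi^\circ(O;\underline\theta)=0$. The remainder in (S3) vanishes in an empty stratum. Hence $\|\bar\Psi(\underline\theta)\|\le Cn^{-1}\sum_s(1-e^{-x_s})$, and (S4) gives the bound.

*Sharpness.* Take ANCOVA without covariates, which satisfies (S1)–(S3) by Corollary 1. Let $Y(a)=\xi+a\tau_S$, where $\xi$ is an independent fair Bernoulli variable. Then

$$
E\Psi(\mathcal D_{s,k};\Delta)=(\tau_s-\Delta)\,\frac{E\{(\pi k+D_k)(\pi_0k-D_k)\}}k=(\tau_s-\Delta)\,\sigma^2\{k-1+\rho(k)\}.
$$

Let $\zeta(x)=\sum_{k\ge1}q_k(x)\{1-\rho(k)\}$, so that $xe^{-x}\le\zeta(x)\le1$. Give $K-1$ strata $x_s=\tau_s=1$, and give the remaining stratum $\tau_s=0$. For large $n$, (S4) holds with $\Theta=[-1,2]$, and

$$
\Delta^*=\frac{K-1}n,\qquad\Delta_n=\frac{(K-1)\{1-\zeta(1)\}}{n-(K-1)\zeta(1)-\zeta(n-K+1)}.
$$

If $2\le K\le n/2$, then $\Delta_n/\Delta^*\le\{1-\zeta(1)\}/\{1-\zeta(1)/2-1/n\}$. Since $\zeta(1)\ge1/e$, this ratio stays below a constant less than one. Hence $\Delta^*-\Delta_n\ge cK/n$ for some $c>0$. $\square$

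### C.5 Proofs of the corollaries

*Proof of Corollary 1.* In both examples there is a compact interval for $\alpha$ such that $\chi\ge0$ at its left end and $\chi\le0$ at its right end. It is a large interval in Example 1 and $[0,1]$ in Example 2. On a neighborhood of it, $\partial_\alpha\chi\le-c<0$, and $\chi$ and $\psi$ are bounded with bounded derivatives up to order two.

Each nonempty stratum thus has a unique root $\hat\alpha$ in this interval. Adding one observation to a stratum of size $k$ moves $\hat\alpha$ by at most $C/k$, which gives (S1). The implicit function theorem gives (S2).

For (S3), fix $\theta$, and let $\alpha_s$ solve $E^*(\chi\mid S=s)=0$. Put $c_s=E^*(\partial_\alpha\psi\mid S=s)/E^*(\partial_\alpha\chi\mid S=s)$ and $\psi^\circ=\psi-c_s\chi$, both evaluated at $\alpha_s$. Since $\sum\chi(\hat\alpha)=0$, Taylor expansion bounds the remainder by

$$
|\hat\alpha-\alpha_s|\,\Big\|\sum\partial_\alpha(\psi-c_s\chi)(\alpha_s)\Big\|+Ck|\hat\alpha-\alpha_s|^2,\qquad\text{where }|\hat\alpha-\alpha_s|\le\frac{|\sum\chi(\alpha_s)|}{ck}.
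$$

Both sums involve bounded functions with $h_s=0$. By (12) and Lemma 1, their fourth moments are at most $Ck^2$. This proves (S3). At $\underline\theta$ we have $E^*\chi=E^*(A\chi)=0$. The fitted means in arm $a$ therefore average to $EY(a)$, and $\Delta^*=E\{Y(1)-Y(0)\}$.

For the last claim, the entries of $\bar\Psi$ for the regression coefficients form the gradient of a concave function. It is the expected profile log-likelihood, Gaussian in Example 1. By (S4), its Hessian is nonsingular at the solution. It thus has a unique maximizer and tends to $-\infty$ at infinity.

In particular, it has a maximizer subject to the treatment coefficient being zero. At that point the residuals sum to zero in each stratum. Under the null hypothesis they are also independent of the assignments, given the stratum size. The derivative in the treatment coefficient therefore vanishes there. This point is the global maximizer, so $\Delta_n=0$. $\square$

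*Proof of Corollary 2.* The Kaplan–Meier estimator is a Hadamard differentiable function of the empirical at-risk and observed-failure distribution functions in arm $a$ (van der Vaart, 1998, Section 20.3). The indicators that define these functions form a Donsker class, whose distribution does not depend on $n$.

Apply Lemma 2 to the centered differences of indicators at $L^2$ distance below $\delta_n\to0$, divided by $\sqrt n$. This shows that the empirical process is asymptotically equicontinuous under either procedure. Its marginals are tight by Lemma 1. Every subsequence therefore has a further subsequence along which the process converges weakly to a tight limit. Along these, the functional delta method (van der Vaart, 1998, Theorem 20.8) gives the uniform expansion. The normality argument in Section C.2 then applies at each $t$. $\square$
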